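\documentclass[letterpaper,10pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{propo}{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Gm}{\Gamma}
\newcommand{\E}{\varepsilon}
\newcommand{\Lg}{\mathrm{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\dem}{\noindent{\em Proof:\ }}
\newcommand{\QED}{\hfill\rule{2mm}{2mm}\medskip}

\title{One logarithm for each velocity inversion: optimal stability in a
one-measurement inverse problem for transmission waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of a stationary potential in the wave equation of a layered
medium from the boundary flux of one solution. The interfaces are nested and
strictly convex, the dimension is arbitrary, and the speed may jump in either
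direction. Let $N$ be the number of interfaces whose inner side is the slower one.
The known Lipschitz estimates require $N=0$. We prove uniqueness for every $N$, and
a stability estimate whose modulus is the $N$ times iterated logarithm. We then show
that none of these logarithms can be removed, even for concentric spheres, constant
speeds, and fixed smooth data and source term.
\end{abstract}

\section{Introduction and main results}

\subsection{Presentation of the problem}

A seismic record is the trace of one wave that has crossed several layers of the
Earth. It is therefore natural to ask how well one boundary measurement determines a
coefficient of a wave equation whose speed is discontinuous.

Baudouin, Mercado and Osses \cite{BMO} gave a first answer for two planar layers.
They proved Lipschitz stability for the potential when the interface is strictly
convex and the inner medium is the faster one. Later works treat the principal
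coefficient \cite{Riahi}, some non-convex interfaces \cite{BGM}, and jumps that vary
along the interface \cite{BIMO}. All of them keep the sign condition on the jump.

We call \emph{inversion} an interface where this condition fails. The core--mantle
boundary is an example. By Snell's law, a ray that meets an inversion from inside at
a grazing angle is totally reflected. A wave of frequency $m$ that follows such rays
reaches the exterior only by tunnelling, with an amplitude that is exponentially
small in $m$. So one expects logarithmic stability at best.

We show that the truth depends on how many inversions there are: \emph{each of them
costs exactly one logarithm}. The reason is the following. Perturb the potential
just below the innermost inversion, at frequency $m_1$. Only an exponentially small
wave leaks out. Now add a second perturbation just below the next inversion, at a
frequency $m_2$ that is exponentially large in a power of $m_1$. Its interaction
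with the background wave can cancel the first leak exactly, and its own leak is
exponentially small in a power of $m_2$. After $N$ steps the signal at the boundary
is the inverse of a tower of $N$ exponentials.

Our stability proof rests on the method of Bukhgeim and Klibanov \cite{BK}, in the
form given in \cite{IY,BdBE}. We apply it one layer at a time, as Stefanov and
Uhlmann \cite{SU} did along a convex foliation of a smooth medium. With infinitely
many measurements, piecewise smooth speeds are recovered under a similar convexity
assumption in \cite{CHKU}.

Inversions are well understood in the neighbouring problems of control and decay.
Exact controllability is proved under the sign condition in \cite{Lions,Gagnon}, and
total reflection destroys it \cite{MZ}. A smooth strictly convex slow obstacle has
resonances very close to the real axis \cite{PV}. Nevertheless, for either sign of
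the jump, the local energy decays logarithmically \cite{Bel} and unique continuation
has a single exponential cost \cite{Fil}. These results concern free waves. The
cascade described above is produced by the product of the unknown with a background
wave, which is specific to the inverse problem.

Finally, iterated logarithms occur in many stability estimates, for instance
\cite{HW,BKL}, whereas the instability results of \cite{Man,KRS} produce a single
logarithm. We know of no earlier inverse problem for which an iterated logarithm has
been proved optimal.

\subsection{Inverse problem}

Let $n\ge2$, and let $D_1\Subset\dots\Subset D_J\Subset D_{J+1}=\Om$ be bounded
smooth domains of $\RR^n$. We set $\Gm_j=\partial D_j$ and $\Gm=\Gm_{J+1}$, and we
write $\nu$ for the outward normal to $D_j$. The layers are $\Om_1=D_1$ and
$\Om_j=D_j\setminus\overline{D_{j-1}}$. In $\Om_j$ the principal coefficient $a$ is
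a positive function $a_j\in C^\infty(\overline{\Om_j})$. Each interface $\Gm_j$,
$1\le j\le J$, is of one of two kinds:
\begin{itemize}
\item \emph{regular}, if $a_j>a_{j+1}$ on $\Gm_j$;
\item an \emph{inversion}, if $a_j<a_{j+1}$ on $\Gm_j$.
\end{itemize}
We denote by $N$ the number of inversions. In $\Om_j$, Hessians and convexity refer
to the travel-time metric $a_j^{-1}dx^2$. We assume:
\begin{enumerate}
\item[(H1)] For $2\le j\le J+1$ there is a strictly convex
$\mu_j\in C^\infty(\overline{\Om_j})$ without critical points, equal to $0$ on
$\Gm_{j-1}$ and positive on the rest of $\overline{\Om_j}$.
\item[(H2)] There is a strictly convex $\mu_1\in C^\infty(\overline{\Om_1})$ whose
only critical point $x_*$ lies in $\Om_1$ and is its only minimum point.
\item[(H3)] Each interface $\Gm_j$ is strictly convex for the metric of $\Om_j$.
\end{enumerate}
These hypotheses say nothing about the sign or the size of the jumps. They hold if
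the $a_j$ are constant and $D_1,\dots,D_J$ are convex with positive principal
curvatures. In that case one takes $\mu_1=|x-x_*|^2$, and $\mu_j+1$ equal to the
squared gauge of $D_{j-1}$ as in \cite{BMO}. They also hold for radial speeds $c(r)$
that satisfy the Herglotz condition $(r/c)'>0$ in each closed layer, with
$\mu_j=e^{Kr^2}-\mathrm{const}$ and $K$ large.

All functions are real valued. We write $L=\partial_t^2-\dv(a\nabla)$ and, as in
\cite[Section 3]{BMO} and \cite{BIMO}, we consider
\begin{equation}\label{wave}
\left\{\begin{array}{rcll}
Lu+p(x)u&=&g&\text{in }\Om\times(0,T),\\
u&=&h&\text{on }\Gm\times(0,T),\\
(u,u_t)|_{t=0}&=&(u_0,u_1)&\text{in }\Om.
\end{array}\right.
\end{equation}
The data $g,h,u_0,u_1$ are known, and are such that (\ref{wave}) has a finite energy
solution $u[p]$. The equation includes the transmission conditions: $u$ and
$a\partial_\nu u$ are continuous across each interface. Given two potentials, we set
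$$
\delta(p,q)=\big\|\partial_\nu(u[p]-u[q])\big\|_{H^1(0,T;L^2(\Gm))}.
$$
We address three questions.

\medskip
\noindent\textbf{Uniqueness}: does $\delta(p,q)=0$ force $p=q$?

\noindent\textbf{Stability}: how does $\delta(p,q)$ control $p-q$?

\noindent\textbf{Optimality}: can that control be improved?
\medskip

The answers involve the iterated logarithms
$$
\Lg_0(t)=t,\qquad \Lg_{k+1}(t)=\log\big(e+\Lg_k(t)\big).
$$

\begin{teo}\label{ip}
Assume \emph{(H1)--(H3)}. There is $T_0>0$, depending only on the medium, with the
following property. Let $T>T_0$ and $p,q\in L^\infty(\Om)$, and suppose that
\begin{itemize}
\item $|u_0|\ge r_0>0$ a.e. in $\Om$,
\item $u[p]\in H^1(0,T;L^\infty(\Om))$.
\end{itemize}
Then:
\begin{enumerate}
\item[(a)] If $\delta(p,q)=0$, then $p=q$.
\item[(b)] If $N=0$, then $\|p-q\|_{L^2(\Om)}\le C\,\delta(p,q)$.
\item[(c)] Let $N\ge1$ and $0<\sigma<1/2$. If moreover
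$u[p]\in H^2(0,T;L^\infty(\Om))$, $u_0\in W^{1,\infty}(\Om)$ and
$\|p-q\|_{H^\sigma(\Om)}\le M$, then
\begin{equation}\label{main}
\|p-q\|_{L^2(\Om)}\le C\,M\,\Lg_N\!\Big(\frac{M}{\delta(p,q)}\Big)^{-\kappa}.
\end{equation}
\end{enumerate}
The constants $C,\kappa>0$ depend only on the medium, on $T$, $r_0$, $\sigma$, and
on bounds for $\|q\|_{L^\infty}$ and for the stated norms of $u[p]$ and $u_0$.
\end{teo}

For a measurement on the whole boundary, part (b) extends the Lipschitz estimates of
\cite{BMO,BIMO} to several smooth layers. Our concern is part (c), together with the
following converse.

\begin{teo}\label{opt}
Let the $D_j$ and $\Om$ be concentric balls, let the $a_j$ be constant, and let
$N\ge1$ and $T>T_0$. Take $p=0$, $u_0=1$, $u_1=0$ and $h=1$.
\begin{enumerate}
\item[(a)] For every integer $k\ge1$ there are $\kappa'>0$, a source
$g\in C^k(\overline\Om\times[0,T])$ of arbitrarily small norm with
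$u[0]\in C^{k+2}$, and potentials $q_l\in C_c^\infty(\Om)$, such that $q_l\to0$ in
$C^k$, $\delta_l:=\delta(0,q_l)\to0$, and
$$
\|q_l\|_{L^2(\Om)}\ge \Lg_N(1/\delta_l)^{-\kappa'}.
$$
\item[(b)] There are a source $g\in C^\infty$ with $u[0]\in C^\infty$, and
potentials $q_l\in C_c^\infty(\Om)$, such that $q_l\to0$ in $C^\infty$,
$\delta_l\to0$, and
$$
\|q_l\|_{L^2(\Om)}\ge \Lg_{N-1}(1/\delta_l)^{-1/l}.
$$
\end{enumerate}
\end{teo}

Thus (\ref{main}) is optimal up to the value of the exponent. No estimate with $N-1$
logarithms holds, whatever its exponent, even for $C^\infty$ data and potentials.

\begin{rem}\rm
Theorem \ref{opt} uses a known source $g\ne0$. For $g=0$ we prove that one logarithm
is unavoidable (Remark \ref{nosource}). This settles the source-free problem when
$N=1$, and in particular the two-layer case left open in \cite{BMO}. We do not know
whether all $N$ logarithms are needed when $g=0$ and $N\ge2$, and we do not
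determine the best exponent $\kappa$. The law of $N$ logarithms also governs the
recovery of a perturbation of the speed (Remark \ref{speed}).
\end{rem}

\subsection{Carleman estimate}

Our tool is a local version of the estimate of \cite{BMO} that keeps all boundary
terms. It is stated for pairs $(U,\mu)$ of two types, normalized so that
$\max\mu\ge0$.
\begin{enumerate}
\item[(I)] $U$ is a smooth open subset of one layer, and
$\mu\in C^\infty(\overline U)$ is strictly convex without critical points.
\item[(II)] $\Gm_j$ is regular and $U=\Om_{j+1}\cup\Gm_j\cup\mathcal V$, where
$\mathcal V\subset\Om_j$ is a collar of $\Gm_j$. The function $\mu$ is the extension
of $\mu_{j+1}$ given by Proposition \ref{weight} below.
\end{enumerate}
For $t_0\in\RR$ we use the weight
$$
\varphi(x,t)=\mu(x)-\beta(t-t_0)^2 .
$$

\begin{teo}\label{Carleman}
Let $(U,\mu)$ be of type \emph{(I)} or \emph{(II)}. There are $\beta\in(0,1)$,
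$T_*\ge2$, $s_0$ and $C$ such that
\begin{equation}\label{Tstar}
\beta(T_*-1)^2= 1+\max\mu
\end{equation}
and such that, for all $t_0\in\RR$ and $s\ge s_0$,
\begin{multline}\label{carl}
s\iint_{U\times\RR}e^{2s\varphi}\big(|\nabla_{t,x}v|^2+s^2v^2\big)\\
\le C\iint_{U\times\RR}e^{2s\varphi}|Lv|^2
+Cs^3\iint_{\partial U\times\RR}e^{2s\varphi}\big(|\nabla_{t,x}v|^2+v^2\big).
\end{multline}
Here $v$ is any piecewise $H^2$ function that vanishes for $|t-t_0|\ge T_*$ and, in
type \emph{(II)}, satisfies the transmission conditions on $\Gm_j$. If $t_0=0$ and
$v|_{t=0}=0$, the term $s^{1/2}\int_Ue^{2s\mu}|v_t(x,0)|^2dx$ may be added to the
left-hand side.
\end{teo}

Section \ref{SecCarl} contains the proof of Theorem \ref{Carleman}. We deduce
Theorem \ref{ip} from it in Section \ref{SecStab}. The construction that proves
Theorem \ref{opt} is in Section \ref{SecOpt}, which can be read independently.

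\section{Proof of the Carleman inequality}\label{SecCarl}

\subsection{Weight function}

\begin{propo}\label{weight}
Let $\Gm_j$ be regular. For small $\gamma\in(0,1)$, the function $\mu_{j+1}$ has a
continuous extension $\mu$ to a collar $\mathcal V=\{-3\gamma<\mu<0\}\subset\Om_j$
such that:
\begin{enumerate}
\item[(a)] $\mu$ is smooth and strictly convex on $\overline{\mathcal V}$, and has
no critical point there;
\item[(b)] $b:=a\partial_\nu\mu$ is positive on $\Gm_j$ and has the same trace from
both sides.
\end{enumerate}
\end{propo}

\dem
Let $d$ be the signed distance to $\Gm_j$, negative in $D_j$. Let $k$ be a smooth
extension of the positive function $a_{j+1}\partial_\nu\mu_{j+1}/a_j$, which is
defined on $\Gm_j$. Put $\mu=kd+Kd^2$ on the inner side. Then (b) holds.

On $\Gm_j$, the Hessian of $kd$ is positive on tangent vectors by (H3). The Hessian
of $Kd^2$ there is $2K\,(\mathrm{d}d)^2$. Their sum is positive definite for large
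$K$, and (a) follows in a thin collar.
\QED

\subsection{The conjugated operator}

Choose $m_0\in(0,1)$ with $\nabla^2\mu\ge m_0\,a^{-1}dx^2$ in $U$, and let
$\alpha=m_0/2$. We use the notation
\begin{gather*}
\langle u,v\rangle=a\nabla u\cdot\nabla v-u_tv_t,\qquad
E=\langle\varphi,\varphi\rangle,\qquad
\ell=-\tfrac12L\varphi-\alpha,\\
H(w)=\nabla^2\mu(a\nabla w,a\nabla w)-2\beta w_t^2 .
\end{gather*}
For $w=e^{s\varphi}v$ we have
\begin{equation}\label{split}
-e^{s\varphi}Lv=P_1w+P_2w-2s\alpha w,
\end{equation}
where
$$
P_1w=-Lw+s^2Ew,\qquad P_2w=-2s\big(\langle\varphi,w\rangle+\ell w\big).
$$
The form $H$ is the Hessian of $\varphi$ for the metric $-dt^2+a^{-1}dx^2$, so that
$$
2\big\langle w,\langle\varphi,w\rangle\big\rangle
=2H(w)+\big\langle\varphi,\langle w,w\rangle\big\rangle,
\qquad \langle\varphi,E\rangle=2H(\varphi).
$$
Integrating by parts on a part $U'$ of $U$ that lies in one layer, we obtain
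\begin{align}
\iint P_1w\,P_2w
={}&2s\iint\big(H(w)-\alpha\langle w,w\rangle+w\langle\ell,w\rangle\big)\nonumber\\
&+2s^3\iint\big(H(\varphi)+\alpha E\big)w^2
+s\iint_{\partial U'\times\RR}B.\label{prod}
\end{align}
Here, with normal derivatives taken outward from $U'$,
$$
B=-2\big(\langle\varphi,w\rangle+\ell w\big)a\partial_\nu w
+a\partial_\nu\varphi\,\big(\langle w,w\rangle-s^2Ew^2\big).
$$

\subsection{Proof of Theorem \ref{Carleman}}

\paragraph{The interior.}
For $\beta\le m_0/8$ we have
$$
H(w)-\alpha\langle w,w\rangle\ge\tfrac{m_0}2a|\nabla w|^2+\tfrac{m_0}4w_t^2,
\qquad
H(\varphi)+\alpha E\ge m_0\big(a|\nabla\mu|^2-\varphi_t^2\big).
$$
Define $T_*$ by (\ref{Tstar}). On the support of $w$ we have
$|\varphi_t|\le2\beta T_*=O(\sqrt\beta)$. Since $\nabla\mu\ne0$, the second
expression is bounded below by a positive constant once $\beta$ is small. We fix
such a $\beta$. For large $s$, the interior terms of (\ref{prod}) are then at least
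$c\iint\big(s|\nabla_{t,x}w|^2+s^3w^2\big)$.

\paragraph{The interface.}
In type (II), the function $w$ satisfies the transmission conditions, because $v$
and $\varphi$ do. Let $\psi=a\partial_\nu w$, and let $\nabla_T$ be the tangential
gradient. Since $\nabla_T\varphi=0$ on $\Gm_j$, we have on either side
$$
\langle\varphi,w\rangle=\frac{b\psi}a-\varphi_tw_t,\qquad
\langle w,w\rangle=\frac{\psi^2}a+a|\nabla_Tw|^2-w_t^2,\qquad
E=\frac{b^2}a-\varphi_t^2 .
$$
The contributions of the two sides to $B$ therefore add up to
$$
b\Big(\frac1{a_{j+1}}-\frac1{a_j}\Big)\big(\psi^2+s^2b^2w^2\big)
+b(a_j-a_{j+1})|\nabla_Tw|^2-2[\ell]\,w\psi ,
$$
where $[\ell]$ is the jump of $\ell$. This is nonnegative for large $s$, because
$a_j>a_{j+1}$.

\paragraph{The boundary.}
On $\partial U$ we simply use
$s|B|\le Cs^3e^{2s\varphi}(|\nabla_{t,x}v|^2+v^2)$. We square (\ref{split}) and
absorb the term $s^2\alpha^2w^2$. This shows that
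$$
\iint|P_1w|^2+\iint\big(s|\nabla_{t,x}w|^2+s^3w^2\big)
$$
is bounded by the right-hand side of (\ref{carl}), and (\ref{carl}) follows.

\paragraph{The initial term.}
Let $t_0=0$ and $v|_{t=0}=0$. Integrating $P_1w\,w_t$ over $t>0$ gives
$$
\frac12\int_U|w_t(x,0)|^2
=\iint_{t>0}\Big(P_1w\,w_t+\frac{s^2}2E_tw^2\Big)
-\iint_{\partial U\times\{t>0\}}a\partial_\nu w\,w_t ,
$$
since the interface terms cancel. After multiplication by $s^{1/2}$, every term on
the right is controlled by the bound just obtained.
\QED

\section{Proof of the stability of the inverse problem}\label{SecStab}

The difference $y=u[q]-u[p]$ solves
\begin{equation}\label{lp}
Ly+qy=f(x)R(x,t),\qquad y|_\Gm=0,\qquad y|_{t=0}=y_t|_{t=0}=0,
\end{equation}
with $f=p-q$ and $R=u[p]$. Theorem \ref{ip} is thus a consequence of the following
result on the source problem.

\begin{teo}\label{teolp}
Assume \emph{(H1)--(H3)} and $T>T_0$. Let $q\in L^\infty(\Om)$, and let
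$R\in H^1(0,T;L^\infty(\Om))$ satisfy $|R(\cdot,0)|\ge r_0$. For $f\in L^2(\Om)$,
let $y$ solve (\ref{lp}) and put
$\delta=\|\partial_\nu y\|_{H^1(0,T;L^2(\Gm))}$. Then statements (a), (b) and (c) of
Theorem \ref{ip} hold with $f$, $R$, $R(\cdot,0)$ and $\delta$ in place of $p-q$,
$u[p]$, $u_0$ and $\delta(p,q)$.
\end{teo}

Let $A=-\dv(a\nabla)$ with the Dirichlet condition on $\Gm$. Functions in its domain
are $H^2$ in each layer. Let $F$ be odd in $t$, equal to $fR_t$ for $0<t<T$, and
zero for $t>T$. Let $z$ be the solution on $\Om\times\RR$ of
$$
z_{tt}+Az+qz=F,\qquad z|_{t=0}=0,\qquad z_t|_{t=0}=fR(\cdot,0).
$$
Then $z$ is odd in $t$, and $z=y_t$ for $0<t<T$. We set $M_0=\|f\|_{L^2(\Om)}$. On
bounded time intervals the energy norm of $z$ is at most $CM_0$. For $0<\eta\le1$,
we write $z_\eta$ for the convolution of $z$ in time with an even nonnegative
mollifier supported in $(-\eta,\eta)$. The equation gives
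\begin{equation}\label{H2}
\|z_\eta\|_{H^2(\Om_j\times(-T,T))}\le C\eta^{-1}M_0 .
\end{equation}

\subsection{Traces on the interfaces}

We measure the Cauchy data on $\Gm_j$ by
$$
\cC_j(z;T')^2=\int_{-T'}^{T'}\int_{\Gm_j}\big(z^2+|\nabla_{t,x}z|^2\big).
$$
On an interface, the gradients from both sides are included. On $\Gm$ we have
$\cC_{J+1}(z;T)\le\sqrt2\,\delta$.

\begin{lem}\label{trace}
Let $V$ be a neighbourhood of $\Gm_j$ in $\overline\Om$, and let
$Q=V\times(-T'-1,T'+1)$. If $v\in H^1(Q)$, $Lv\in L^2(Q)$ and $v=0$ on $\Gm$, then
$$
\cC_j(v;T')\le C\big(\|v\|_{H^1(Q)}+\|Lv\|_{L^2(Q)}\big).
$$
In particular, $\cC_j(z;T)\le CM_0$ for all $j$.
\end{lem}

\dem
After mollifying in time we may assume that $v$ is piecewise $H^2$. Multiply $Lv$ by
$\chi(t)X\cdot\nabla v$. Here $\chi\ge0$ is a cut-off equal to $1$ on $(-T',T')$,
and $X$ is a smooth field supported near $\Gm_j$ with $X=\nu$ on $\Gm_j$. Put
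$\psi=a\partial_\nu v$. Integration by parts on one side of $\Gm_j$ shows that
$$
\Big|\iint_{\Gm_j\times\RR}\chi\Big(\frac{\psi^2}a-a|\nabla_Tv|^2+v_t^2\Big)\Big|
\le C\big(\|v\|_{H^1(Q)}+\|Lv\|_{L^2(Q)}\big)^2 .
$$
For $j=J+1$ this is the claim. On an interface, we subtract the expressions of the
two sides. The resulting integrand is
$$
(a_{j+1}-a_j)\Big(\frac{\psi^2}{a_ja_{j+1}}+|\nabla_Tv|^2\Big),
$$
which is definite for either sign of the jump. This bounds $\psi$ and $\nabla_Tv$.
The one-sided inequality then bounds $v_t$, and the trace theorem bounds $v$.
\QED

\begin{lem}\label{timereg}
Under the assumptions of part (c), $\cC_j(z-z_\eta;T)\le C\eta^\sigma M$.
\end{lem}

\dem
For $|\tau|\le1$ let $v=z(\cdot,\cdot+\tau)-z$. The function $F$ is piecewise $H^1$
in time, so the source term of $v$ has norm at most $C|\tau|^{1/2}M_0$ in
$L^2(\Om\times\RR)$.

Since $\sigma<1/2$, we have
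$D(A^{\sigma/2})=[L^2(\Om),H_0^1(\Om)]_\sigma=H^\sigma(\Om)$. Moreover
$\|fR(\cdot,0)\|_{H^\sigma}\le CM$. The spectral theorem and Duhamel's formula give
$$
\|z(\tau)\|_{H^1}+\|z_t(\tau)-z_t(0)\|_{L^2}
\le C|\tau|^\sigma M+C|\tau|^{1/2}M_0 .
$$
Hence the energy norm of $v$ is at most $C|\tau|^\sigma M$ on bounded time
intervals. We apply Lemma \ref{trace} to $v$ and average in $\tau$.
\QED

\subsection{A weighted estimate in one layer}

For each $j=0,\dots,J$ we choose a region $U$ whose outer boundary is $\Gm_{j+1}$, a
weight $\mu$, a number $\gamma$ and a cut-off $\zeta$.
\begin{itemize}
\item If $\Gm_j$ is an inversion, we take $U=\Om_{j+1}$, $\mu=\mu_{j+1}$,
$\gamma=0$ and $\zeta=1$.
\item If $\Gm_j$ is regular, $(U,\mu)$ is of type (II), and $\gamma>0$ is given by
Proposition \ref{weight}.
\item If $j=0$, we take $\mu=\mu_1-\mu_1(x_*)-4\gamma$ and
$U=\{x\in\Om_1:\mu>-3\gamma\}$. The small number $\gamma>0$ is fixed in
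Section \ref{core}.
\end{itemize}
In the last two cases, $\zeta$ is smooth, equal to $1$ where $\mu\ge-\gamma$, and
equal to $0$ where $\mu\le-2\gamma$. In all cases we put
$U_1=\{x\in U:\mu\ge-\gamma\}$.

\begin{propo}\label{layer}
Let $T_*+3<T'\le T$ and $\E=\cC_{j+1}(z;T')$. For all large $s$,
\begin{multline}\label{key}
\int_{U_1}e^{2s\mu}f^2
+\int_{|t|<T'-T_*-1}\int_{U_1}e^{2s\mu}\big(z^2+|\nabla_{t,x}z|^2\big)\\
\le e^{Cs}\E^2+Cs^3e^{-2\gamma s}M_0^2 .
\end{multline}
\end{propo}

\dem
Let $\chi\in C_c^\infty(-T_*,T_*)$ be even, with $0\le\chi\le1$ and $\chi=1$ on
$[1-T_*,T_*-1]$. For $|t_0|\le T'-T_*$ we apply Theorem \ref{Carleman} to
$v=\chi(t-t_0)\zeta z$. This is justified by applying it first with $z_\eta$ in
place of $z$ and letting $\eta\to0$; the traces converge by Lemma \ref{trace}. We
have
$$
Lv=\chi\zeta F-qv+[L,\chi\zeta]z .
$$
The term $qv$ is absorbed for large $s$. By (\ref{Tstar}), the commutator is
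supported where $\varphi\le-\gamma$. The boundary term on $\Gm_{j+1}$ is at most
$e^{Cs}\E^2$. There is another boundary term only if $\Gm_j$ is an inversion. It is
then at most $Cs^3M_0^2$, because $\varphi\le0$ on $\Gm_j$. Finally,
$\varphi\le\mu$ and $R_t\in L^2(0,T;L^\infty)$. Thus the right-hand side of
(\ref{carl}) is at most
$$
C\int_Ue^{2s\mu}\zeta^2f^2+\mathcal Q,\qquad
\mathcal Q=e^{Cs}\E^2+Cs^3e^{-2\gamma s}M_0^2 .
$$

Take first $t_0=0$. Then $v|_{t=0}=0$ and $|v_t(\cdot,0)|\ge r_0|\zeta f|$. For
large $s$, the initial term of Theorem \ref{Carleman} absorbs the integral above,
and we get $\int_Ue^{2s\mu}\zeta^2f^2\le\mathcal Q$.

Consequently, for every admissible $t_0$, the left-hand side of (\ref{carl}) is at
most $C\mathcal Q$. We integrate this bound in $t_0$ and use
$\int_{|t-t_0|\le1}e^{-2s\beta(t-t_0)^2}dt_0\ge cs^{-1/2}$. This gives (\ref{key}).
\QED

\subsection{Crossing an interface}

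\begin{propo}\label{cross}
Let $1\le j\le J$, let $T'$ and $\E$ be as above, and put
$$
\E'=\|f\|_{L^2(\Om_{j+1})}+\cC_j(z;T'-T_*-2).
$$
\begin{enumerate}
\item[(i)] If $\Gm_j$ is regular, then $\E'\le C\E^\theta M_0^{1-\theta}$ for some
$\theta\in(0,1)$.
\item[(ii)] If $\Gm_j$ is an inversion and $\E=0$, then $\E'=0$.
\item[(iii)] If $\Gm_j$ is an inversion and the assumptions of part (c) hold, then
$$
\E'\le CM\,\Lg_1(M/\E)^{-\sigma/8}.
$$
\end{enumerate}
\end{propo}

\dem
(i) We restrict (\ref{key}) to the set $\{\mu\ge-\gamma/2\}$, which contains
$\Om_{j+1}$ and a neighbourhood of $\Gm_j$. Lemma \ref{trace} then gives
$$
\E'\le e^{Cs}\E+Ce^{-\gamma s/4}M_0
$$
for all large $s$. Since $\E\le CM_0$, optimizing in $s$ proves (i).

(ii) Letting $s\to\infty$ in (\ref{key}), we find $f=0$ in $\Om_{j+1}$, and $z=0$
there for $|t|<T'-T_*-1$. The outer Cauchy data of $z$ on $\Gm_j$ vanish. By the
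transmission conditions, so do the inner ones.

(iii) Let $d=s^{-1/2}$. By (\ref{key}), the $L^2$ norm of $f$ and the $H^1$ norm of
$z$ on $\{\mu>d\}$, for $|t|<T'-T_*-1$, are at most
$$
\mathcal Q'=e^{Cs}\E+Cs^{3/2}e^{-\sqrt s}M .
$$
On the remaining strip, Hardy's inequality in $H^\sigma$ gives
$\|f\|_{L^2(\{0<\mu<d\})}\le Cd^\sigma M$.

To estimate the traces, let $W=(z_\eta,\nabla_{t,x}z_\eta)$ and
$I=\{|t|<T'-T_*-2\}$. We integrate along the gradient lines of $\mu$ and use
(\ref{H2}):
\begin{align*}
\|W\|_{L^2(\Gm_j\times I)}
&\le Cd^{-1/2}\|W\|_{L^2(\{d<\mu<2d\}\times I)}
+Cd^{1/2}\|W\|_{H^1(\Om_{j+1}\times I)}\\
&\le Cd^{-1/2}\mathcal Q'+Cd^{1/2}\eta^{-1}M .
\end{align*}
The inner traces satisfy the same bound, by the transmission conditions. We take
$\eta=d^{1/4}$ and add the estimate of Lemma \ref{timereg}. The result is
$$
\E'\le e^{Cs}\E+Cs^{-\sigma/8}M
$$
for all large $s$. If $M/\E$ is large, we conclude by choosing
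$s=(2C)^{-1}\log(M/\E)$. Otherwise the claim follows from $\E'\le CM$.
\QED

\subsection{The core, and the end of the proof}\label{core}

Fix $\E_0>0$ so small that $\tilde\mu=\mu_1+\E_0x_1$ is still strictly convex. Then
fix $\rho_0>0$ so small that $\tilde\mu$ has no critical point on
$\overline B(x_*,2\rho_0)\subset\Om_1$. By (H2), we can choose the number $\gamma$
of the case $j=0$ so that $\{\mu\le0\}\subset B(x_*,\rho_0)$.

Let $\E=\cC_1(z;T')$. As in (i), Proposition \ref{layer} shows that on
$\Om_1\setminus B(x_*,\rho_0)$ the $L^2$ norm of $f$, and the $H^1$ norm of $z$ for
$|t|<T'-T_*-1$, are at most $\E''=C\E^\theta M_0^{1-\theta}$.

Next we add a constant to $\tilde\mu$ to make it nonnegative. We apply
Theorem \ref{Carleman} on $B(x_*,2\rho_0)$, with this weight and $t_0=0$, to
$v=\chi\tilde\zeta z$. Here $\tilde\zeta$ is compactly supported in that ball and
equals $1$ on $B(x_*,\rho_0)$. The derivatives of $\tilde\zeta$ are supported where
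$z$ has just been estimated. The first part of the proof of Proposition \ref{layer}
therefore gives
$$
\|f\|_{L^2(B(x_*,\rho_0))}\le e^{Cs}\E''+Ce^{-s}M_0
$$
for all large $s$. Hence, with a new $\theta$,
\begin{equation}\label{coreest}
\|f\|_{L^2(\Om_1)}\le C\,\cC_1(z;T')^\theta M_0^{1-\theta}.
\end{equation}

We have used $J+2$ weights. Let $T_0$ be the sum of the corresponding numbers
$T_*+3$. For $T>T_0$ we start from $\cC_{J+1}(z;T)\le\sqrt2\,\delta$, apply
Proposition \ref{cross} for $j=J,\dots,1$, and finish with (\ref{coreest}).

If $\delta=0$, all the quantities obtained vanish. This proves (a).

If $N=0$, we obtain $M_0\le C\delta^\theta M_0^{1-\theta}$, that is,
$M_0\le C\delta$. This proves (b).

For (c), note that $\log(e+ct^\kappa)\ge c'\log(e+t)$ for all $t\ge0$. By induction,
after $k$ inversions have been crossed we have
$\E'\le CM\,\Lg_k(M/\delta)^{-\kappa}$ for some $C,\kappa>0$. A regular interface
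and the core change only $C$ and $\kappa$, whereas an inversion increases $k$ by
one. Finally $\Lg_N(M/\delta)\le C\,\Lg_k(M/\delta)$ for $k\le N$, because
$\delta\le CM$. Summing over the layers gives (\ref{main}).
\QED

\section{Proof of the optimality}\label{SecOpt}

In this section the interfaces are spheres centred at $0$ and the $a_j$ are
constant. A \emph{shell} is a set of the form $\{r_1<|x|<r_2\}$ with $r_1>0$.

Let $Y_m$ be the zonal spherical harmonic of degree $m$ that equals $1$ at the pole,
extended as a homogeneous function of degree zero. Put $\Lambda=m(m+n-2)$. On any
fixed shell,
\begin{equation}\label{Y}
\|Y_m\|_{C^k}\le C_km^k,\qquad \|Y_m\|_{L^2}\ge cm^{-n/2},\qquad
Y_m^2+|\nabla Y_m|^2\ge cm^{-2n}.
\end{equation}
The first bound is Bernstein's inequality. It implies that $Y_m\ge1/2$ when the
polar angle $\vartheta$ is at most $c/m$, and the second bound follows. For the
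third, we use the equation $Y''+(n-2)\cot\vartheta\,Y'+\Lambda Y=0$. It shows that
$Z=Y^2+Y'^2/\Lambda$ satisfies $Z'\ge-2(n-2)\cot\vartheta\,Z$ on $(0,\pi/2)$. Hence
$Z\ge cm^{-2(n-2)}$ there, and parity covers the other hemisphere.

\subsection{A wave confined by one inversion}

Let $\{|x|=\rho\}$ be an inversion, with inner value $a_-$ and outer value
$a_+>a_-$. Choose $\tau>0$ and $\lambda_1,\lambda_2$ such that
\begin{equation}\label{gap}
\frac{a_-}{(\rho-\tau)^2}<\lambda_1<\lambda_2<\frac{a_+}{(\rho+\tau)^2}.
\end{equation}
We take the same $\tau$ for all inversions, so small that the shell
$\{\,||x|-\rho|<3\tau\}$ contains neither the origin nor any other sphere $\Gm_j$.
The next lemma is a quantitative form of the classical whispering gallery effect.

\begin{lem}\label{tunnel}
Let $\chi\in C_c^\infty(\rho-\tau,\rho)$ be of Gevrey class $2$. Let $y$ solve
$y_{tt}+Ay=\chi(|x|)Y_m$ with zero initial data. There is $c>0$ such that, for every
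$k$ and all large $m$:
\begin{enumerate}
\item[(a)] $\|y\|_{C^k(\overline{\Om_j}\times[0,T])}\le C_km^{k+n}$ for all $j$;
\item[(b)] $\|y\|_{C^k(K\times[0,T])}\le C_{k,K}\,e^{-c\sqrt m}$ for every compact
subset $K$ of a layer with $K\subset\{|x|>\rho+\tau\}$;
\item[(c)] $\|\partial_\nu y\|_{H^k(0,T;L^2(\Gm))}\le C_ke^{-c\sqrt m}$.
\end{enumerate}
\end{lem}

\dem
Put $G=\chi Y_m$, so that $y=(1-\cos t\sqrt A)A^{-1}G$. We have $G\in D(A^\infty)$
and $\|A^{k/2}G\|_{L^2}\le C_km^k$. Elliptic regularity for the transmission problem
and Sobolev's inequality give (a).

\emph{High frequencies.} For $\xi\in C_c^\infty(\rho-\tau,\rho)$ we have
$A(\xi Y_m)=(\mathcal A\xi)Y_m$, where
$$
\mathcal A=a_-\Big(-\partial_r^2-\frac{n-1}r\,\partial_r+\frac\Lambda{r^2}\Big).
$$
Fix $\E>0$ with $a_-(\E^2+(\rho-\tau)^{-2})<\lambda_1$, and set
$$
|\xi|_K=\max_{i\le K}\,(\E m)^{-i}\sup|\xi^{(i)}|.
$$
Let $K\le c_1\sqrt m$. Since $|\chi^{(i)}|\le C^{i+1}i^{2i}$, we have
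$|\chi|_K\le C$ if $c_1$ is small. By Leibniz' formula,
$$
|r^{-2}\xi|_K\le\frac{|\xi|_K}{(\rho-\tau)^2}
\sum_{i\ge0}(i+1)\Big(\frac K{\E m(\rho-\tau)}\Big)^i
=\frac{1+o(1)}{(\rho-\tau)^2}\,|\xi|_K .
$$
In the same way, the first-order term of $\mathcal A$ contributes $O(m)|\xi|_K$.
Thus $|\mathcal A\xi|_{K-2}\le\lambda_1m^2|\xi|_K$ for large $m$. Iterating, we get
$$
\|A^{k_*}G\|_{L^2}\le C(\lambda_1m^2)^{k_*},\qquad
k_*=\lfloor c_1\sqrt m/2\rfloor .
$$
Let $\Pi$ be the spectral projection of $A$ on $(\lambda_2m^2,\infty)$. For each
fixed $k$ it follows that
\begin{equation}\label{tail}
\|A^k\Pi G\|_{L^2}\le C(\lambda_2m^2)^k(\lambda_1/\lambda_2)^{k_*}
\le C_ke^{-c\sqrt m}.
\end{equation}

\emph{Low frequencies.} The function $(1-\Pi)G$ is a combination of $O(m^n)$
orthonormal eigenfunctions $\Phi(r)Y_m$, with eigenvalues
$\lambda\le\lambda_2m^2$. For $\rho<r<\rho+\tau$, the function
$V=r^{(n-1)/2}\Phi$ satisfies
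$$
V''=\Big(\frac{\Lambda+(n-1)(n-3)/4}{r^2}-\frac\lambda{a_+}\Big)V .
$$
By (\ref{gap}), the coefficient is at least $c^2m^2$. Hence
$(V^2)''\ge2c^2m^2V^2$. By comparison with exponentials, each eigenfunction is
$O(e^{-c'm})$ in $H^1(\mathcal M)$, where
$\mathcal M=\{\rho+\tau/3<|x|<\rho+2\tau/3\}$. Together with (\ref{tail}), this
gives
$$
\sup_t\|\partial_t^ky(t)\|_{H^1(\mathcal M)}\le C_ke^{-c\sqrt m}
\qquad\text{for all }k .
$$

\emph{The exterior.} Let $\zeta$ be a radial function that passes from $0$ to $1$
inside $\mathcal M$. Then $\zeta\partial_t^ky$ solves the wave equation with source
$[A,\zeta]\partial_t^ky$. Its initial data are zero, because those of
$\partial_t^ky$ are supported in the support of $G$. Its energy norm on $[0,T]$ is
therefore $O(e^{-c\sqrt m})$, for every $k$. Elliptic regularity in $x$, inside the
layers and near $\Gm$, gives (b) and (c).
\QED

\subsection{Cancelling a leak}

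We shall absorb an error by dividing it by a faster oscillation. This idea comes
from the counterexamples to uniqueness in the Cauchy problem \cite{Plis,Ali}. Since
$Y_m$ has zeros, the division is possible only after a correction, which is explicit
here.

\begin{lem}\label{divide}
Let $\mathcal S$ be a shell whose closure lies in one layer. Let
$e\in C^\infty(\overline\Om\times[0,T])$ be supported in $\mathcal S\times[0,T]$.
There are smooth functions $w$ and $\omega$, supported in the support of $e$, such
that
$$
e+Lw=Y_m\,\omega,\qquad
\|w\|_{C^k}+\|\omega\|_{C^k}\le C_km^{C_k}\|e\|_{C^{k+2}} .
$$
\end{lem}

\dem
Write $Y=Y_m$, and put $B=e/(Y^2+|\nabla Y|^2)$ and $w=Y^2B/(2a)$. Then
$$
Lw=-|\nabla Y|^2B
+Y\Big(\frac{Y}{2a}B_{tt}-B\Delta Y-2\nabla Y\cdot\nabla B-\frac Y2\Delta B\Big).
$$
Since $e-|\nabla Y|^2B=Y^2B$, we may take for $\omega$ the sum of $YB$ and the last
bracket. The estimates follow from (\ref{Y}).
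\QED

\subsection{Proof of Theorem \ref{opt}}

Let $\rho_1<\dots<\rho_N$ be the radii of the inversions. For $1\le i\le N$ and
$l\ge1$, choose pairwise disjoint shells
$$
\mathcal S_{i,l}\subset\{\rho_i-\tau<|x|<\rho_i-\tau/2\}.
$$

\paragraph{One cascade.}
Fix $l$ and $k$. In this paragraph constants may depend on both, and we omit the
index $l$. Choose radial functions as follows:
\begin{itemize}
\item $\chi_i\in C_c^\infty(\mathcal S_i)$ is of Gevrey class $2$ and equals $1$ on
a smaller shell $\mathcal S_i'$;
\item $\tilde\chi\in C_c^\infty(\bigcup_i\mathcal S_i)$ equals $1$ on the supports
of all the $\chi_i$;
\item for $i<N$, $\zeta_i$ passes from $1$ to $0$ inside $\mathcal S'_{i+1}$ as
$|x|$ increases, and $\zeta_N=1$.
\end{itemize}
For a large integer $m$, define frequencies and amplitudes by
$$
m_1=m,\quad m_{i+1}=\big\lceil\exp(m_i^{1/4})\big\rceil,\qquad
\E_1=m^{-k-n-3},\quad \E_{i+1}=\exp(-m_i^{1/3}).
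$$
Let $f_i=\E_i\chi_iY_{m_i}$, and let $y_i$ solve $y_{i,tt}+Ay_i=f_i$ with zero
initial data. For $i<N$,
$$
L(\zeta_iy_i)=f_i+e_i,\qquad e_i=[A,\zeta_i]y_i .
$$
The error $e_i$ is supported in $\mathcal S'_{i+1}$. It vanishes near $t=0$, by
finite speed of propagation. By Lemma \ref{tunnel}(b), it is $O(e^{-c\sqrt{m_i}})$
in every $C^j$ norm.

On $\mathcal S'_{i+1}$ we have $f_{i+1}=\E_{i+1}Y_{m_{i+1}}$. Lemma \ref{divide}
therefore provides $w_i$ and $\omega_i$, supported in the support of $e_i$, with
$$
e_i+Lw_i=f_{i+1}\,\omega_i
$$
and, for every $j$,
\begin{equation}\label{small}
\|w_i\|_{C^j}+\|\omega_i\|_{C^j}
\le C_j\exp\big(-c\,m_i^{1/2}+m_i^{1/3}+C_jm_i^{1/4}\big).
\end{equation}
Now set
$$
f=\sum_{i\le N}f_i,\qquad
\omega=\sum_{i<N}\omega_i,\qquad
y=\sum_{i\le N}\zeta_iy_i+\sum_{i<N}w_i .
$$
The $\zeta_i$ are constant near the interfaces, so $y$ satisfies the transmission
conditions. Since $f=f_{i+1}$ on the support of $\omega_i$, we obtain the exact
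identity
\begin{equation}\label{exact}
Ly=f\,(1+\omega),\qquad y|_\Gm=0,\qquad y|_{t=0}=y_t|_{t=0}=0 .
\end{equation}
By (\ref{Y}), (\ref{small}) and Lemma \ref{tunnel}(a),
\begin{equation}\label{tozero}
\|f\|_{C^k}+\|\omega\|_{C^{k+2}}+\|\tilde\chi y\|_{C^{k+2}}\longrightarrow0
\qquad\text{as }m\to\infty .
\end{equation}

Near $\Gm$ we have $y=y_N$. For large $m$, Lemma \ref{tunnel}(c) thus gives
$$
\delta:=\|\partial_\nu y\|_{H^1(0,T;L^2(\Gm))}\le\exp(-m_N^{1/3}).
$$
In particular $\Lg_1(1/\delta)\ge m_N^{1/5}$. Moreover
$\Lg_1(m_{i+1}^{1/5})\ge\frac15m_i^{1/4}\ge m_i^{1/5}$ for large $m$. By induction,
$\Lg_N(1/\delta)\ge m^{1/5}$. On the other hand, (\ref{Y}) gives
$\|f\|_{L^2}\ge\|f_1\|_{L^2}\ge m^{-k-2n-3}$ for large $m$. Hence
\begin{equation}\label{lower}
\|f\|_{L^2(\Om)}\ge \Lg_N(1/\delta)^{-\kappa'},\qquad \kappa'=5(k+2n+3).
\end{equation}

\paragraph{A single experiment.}
We now perform this construction for every $l$, and denote the resulting functions
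by $f^l,\omega^l,y^l,\tilde\chi^l$. Given $\E>0$, we take $m=m(l)\ge l$ so large
that (\ref{lower}) holds and the left-hand side of (\ref{tozero}) is at most
$2^{-l}\E$. Define
$$
R=1+\sum_{l\ge1}\big(\omega^l-\tilde\chi^ly^l\big),\qquad g=LR .
$$
Then $R\in C^{k+2}$. It equals $1$ near $\Gm$ and near the interfaces, and
$(R,R_t)|_{t=0}=(1,0)$. Therefore $\|g\|_{C^k}\le C\E$ and $u[0]=R$.

The shells are disjoint, so $R+y^l=1+\omega^l$ on the support of $f^l$. With
$q_l=-f^l$, identity (\ref{exact}) gives
$$
(L+q_l)(R+y^l)=g+f^l(1+\omega^l)-f^l(R+y^l)=g .
$$
Thus $u[q_l]=R+y^l$, and $\delta_l$ is the number $\delta$ of the $l$-th cascade. It
is positive by Theorem \ref{ip}(a). Now (\ref{lower}) proves part (a).

For part (b), we take $k=l$ in the $l$-th cascade. Then $R$ and $g$ are $C^\infty$,
and $q_l\to0$ in $C^\infty$. Since $\Lg_N=\log(e+\Lg_{N-1})$, we can increase $m(l)$
until $\Lg_N(1/\delta_l)^{\kappa'}\le\Lg_{N-1}(1/\delta_l)^{1/l}$.
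\QED

\begin{rem}\label{nosource}\rm
\emph{The equation without source.} Let $\chi\ne0$ be as in Lemma \ref{tunnel}, and
put $v=m^{-k-3}\chi Y_m$. Take $g=0$, $h=1$, $u_0=1+v$ and $u_1=0$, and consider the
potentials $p=-Av/(1+v)$ and $q=0$. Then
$$
u[p]=1+v,\qquad u[q]=1+\cos(t\sqrt A)v .
$$
As $m\to\infty$, we have $p\to0$ and $u_0\to1$ in $C^k$, while
$\|p\|_{L^2}\ge m^{-k-n-3}$. The function $u[q]-1$ is a multiple of $y_{tt}$, with
$y$ as in Lemma \ref{tunnel}, so $\delta(p,q)\le Ce^{-c\sqrt m}$. Hence, for $g=0$
and $N\ge1$, an estimate with the uniformity of Theorem \ref{ip} cannot be better
than a power of one logarithm.
\end{rem}

\begin{rem}\label{speed}\rm
\emph{Recovering the speed.} Let $u\{\varrho\}$ solve
$\varrho(x)u_{tt}-\dv(a\nabla u)=g$ with given initial and Dirichlet data. The speed
is now $\sqrt{a/\varrho}$. The difference $u\{\varrho\}-u\{1\}$ solves (\ref{lp})
with $q=0$, $f=1-\varrho$ and $R=u\{\varrho\}_{tt}$. So (\ref{main}) holds for
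$\varrho-1$ whenever this $R$ satisfies the assumptions of Theorem \ref{teolp}.

The lower bound also carries over. With the cascades above and $k\ge2$, put
$$
V=\frac{t^2}2+\sum_{l\ge1}
\Big(\int_0^t(t-t')\,\omega^l(\cdot,t')\,dt'-\tilde\chi^ly^l\Big).
$$
Take $g=LV$, $h=t^2/2$ and zero initial data. Then $u\{1\}=V$. Since
$(V+y^l)_{tt}=1+\omega^l$ on the support of $f^l$, we have $u\{1-f^l\}=V+y^l$. Thus
(\ref{lower}) applies to $\varrho=1-f^l$.
\end{rem}

\end{document}
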